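\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{PRO}[THM]{Problem}
\newtheorem{CLA}{Claim}[section]
\newcommand{\pf}{\textbf{Proof}.\quad}
\newcommand{\qqed}{\hfill $\blacksquare$\vspace{1mm}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Chromatic index of odd graphs and regular expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a $d$-regular simple graph of even order. Let $\lambda$ be the largest absolute value of a nontrivial eigenvalue of $G$, and let $\mu$ be the largest number of common neighbors of two distinct vertices. Ferber and Jain proved that $\chi'(G)=d$ if $d$ is large and $\lambda\le d^{1-\ve}$, and asked whether $\lambda\le\ve d$ is enough. We show that $\chi'(G)=d$ whenever $d$ is large and
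\[
d-\lambda\ \ge\ \sqrt{\mu/d}\,(\log d)^C,
\]
where $C$ is an absolute constant. In particular, $\lambda\le d-(\log d)^C$ is always enough. It follows that for all large $k$ the odd graph $O_k$ is of class 1 unless $k$ is a power of two, as conjectured in the 1970s. With finitely many exceptions, every connected Kneser graph and every connected strongly regular graph of even order is also of class 1.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. For a vertex $v$ and a vertex set $X$, we write $N(v)$ for the neighborhood of $v$ and $d_X(v)$ for $|N(v)\cap X|$. For disjoint sets $X$ and $Y$, the edges between them form the bipartite graph $G[X,Y]$, and $e(X,Y)$ is their number. If $G$ is $d$-regular with adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$, we put $\lambda(G)=\max\{|\lambda_2|,|\lambda_n|\}$. We let $\mu(G)$ be the maximum of $|N(u)\cap N(v)|$ over distinct vertices $u,v$. Logarithms are natural unless a base is shown.

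The {\it chromatic index\/} $\chi'(G)$ is the least number of matchings that partition $E(G)$. By Vizing's theorem, a $d$-regular graph has chromatic index $d$ or $d+1$, and it is of {\it class 1\/} or {\it class 2\/} accordingly. K\H{o}nig's theorem says that regular bipartite graphs are of class 1. A regular graph of positive degree and odd order is of class 2. In a well-connected regular graph one expects parity to be the only obstruction. We consider three forms of this expectation.

The {\it Kneser graph\/} $K(N,k)$, where $N\ge 2k+1$, has the $k$-subsets of an $N$-set as vertices, two being adjacent when they are disjoint. The {\it odd graph\/} $O_k=K(2k-1,k-1)$ is $k$-regular, and its order is odd exactly when $k$ is a power of two. The graph $O_3$ is the Petersen graph. Biggs~\cite{Biggs} asked for the chromatic index of $O_k$ in 1972, in his problem of the footballers of Croam.

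\begin{CON}[see Fiorini and Wilson~\cite{FW}]\label{odd}
The graph $O_k$ is of class 1 unless $k=3$ or $k$ is a power of two.
\end{CON}

\begin{CON}[Cioab\u{a}, Guo and Haemers~\cite{CGH}]\label{srg}
Apart from the Petersen graph, all connected strongly regular graphs of even order are of class 1.
\end{CON}

\begin{PRO}[Ferber and Jain~\cite{FJ}]\label{fj}
Let $G$ be a $d$-regular graph of even order, with $d$ large. Is $G$ of class 1 if $\lambda(G)\le\ve d$ for a small constant $\ve$? Is this so if $\lambda(G)\le d-c$ for a large constant $c$?
\end{PRO}

Meredith and Lloyd~\cite{ML} showed that $O_5$ and $O_6$ are of class 1. M\"utze, Nummenpalo and Walczak~\cite{MNW} proved that $O_k$ is Hamiltonian for $k\ge4$, which supplies two disjoint perfect matchings when the order is even. Conjecture~\ref{srg} was verified in~\cite{CGH} for small degrees and for several infinite families. Much is known when the degree is linear in the order: see K\"uhn and Osthus~\cite{KO} for robust expanders, Csaba et al.~\cite{CKLOT} for the 1-factorization conjecture, and~\cite{CFS,CMS} for recent work on the Overfull Conjecture. For graphs of arbitrary density, the strongest result we know is that of Ferber and Jain~\cite{FJ}, who proved that $\lambda(G)\le d^{1-\ve}$ suffices for large $d$. Odd graphs are far outside this range, since $\lambda(O_k)=k-1$. We prove the following.

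\begin{THM}\label{main0}
There are absolute constants $C$ and $d_0$ such that a $d$-regular graph $G$ of even order with $d\ge d_0$ is of class 1 in each of the following cases.
\begin{enumerate}[(i)]
\item $\lambda(G)\le d-(\log d)^C$.
\item $G$ is a Kneser graph.
\item $G$ is a connected strongly regular graph.
\end{enumerate}
\end{THM}

Only finitely many graphs in (ii) and (iii) have a given degree. Hence Conjectures~\ref{odd} and~\ref{srg} have at most finitely many exceptions, and the first question in Problem~\ref{fj} has a positive answer for every $\ve<1$. All three cases come from one theorem.

\begin{THM}\label{main}
There are absolute constants $C$ and $d_0$ such that every $d$-regular graph $G$ of even order with $d\ge d_0$ and
\[
d-\lambda(G)\ \ge\ \sqrt{\mu(G)/d}\,(\log d)^C
\]
is of class 1.
\end{THM}

We have not computed $d_0$, and the remaining cases of the two conjectures stay open. Theorem~\ref{main} answers the second question in Problem~\ref{fj}, with $c=1$, when $\mu(G)\le d/(\log d)^{2C}$. In general it falls short of that question by a power of $\log d$. Some gap is necessary. For even $d$, delete a matching of size $(d-2)/2$ from each of two copies of $K_{d+1}$, and restore regularity by a matching between the copies. The resulting graph has $\lambda=d-2+o(1)$. It is of class 2 because each copy retains more than $d\cdot d/2$ edges.

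Our final step resembles the discharging scheme of Cao, Chen, Jing and Shan~\cite{CCJS} for edge-chromatic critical graphs. They treat the degree deficit of a vertex as a charge, pay the deficits of some vertices exactly along their edges, and divide the rest evenly. We split $G$ into nearly regular bipartite graphs and treat their degree errors in a similar way, except that moving a unit of charge now means moving an edge from one graph to another. The adjacency lemmas of~\cite{CCJS} concern vertices of small degree and are not used here. We use Lemma~\ref{cut}, which bounds the charge of a set by the number of edges leaving it.

Several other ingredients have precedents. Ferber and Jain~\cite{FJ} also use random balanced bipartitions and correct degrees by flows. Approximating a set by means of a small sample goes back to Sapozhenko~\cite{Sap}. Frieze and Molloy~\cite{FM} applied the Local Lemma to events indexed by connected sets in order to split expanders. The proof of Lemma~\ref{order} is a random version of Bor\r{u}vka's spanning tree algorithm.

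Section 2 constructs a random labeling of the vertices and shows that degrees can be prescribed between its classes. Section 3 contains the discharging argument and the deduction of Theorem~\ref{main0}.

\section{Technical Lemmas}

Let $G=(V,E)$ satisfy the hypotheses of Theorem~\ref{main}, and write $n=|V|$, $\lambda=\lambda(G)$ and $\mu=\mu(G)$. Note that $1\le\mu\le d$. We write $a\lesssim b$ if $a\le(\log d)^cb$ for an absolute constant $c$ that {\bf does not depend on $C$}. We take $C$ large compared with all these exponents, and then take $d_0$ large. For a function $z$ on $V$, let $z(X)=\sum_{v\in X}z(v)$.

Let $L=\lceil(\log d)^2\rceil$, and let $m$ be the power of two with $16L\le m<32L$. Define
\[
\gamma=1-\frac{\lambda}{d},\qquad \eta=\frac{\sqrt{\mu/d}}{d-\lambda},\qquad \ve=\sqrt{\eta}+\frac1{\sqrt d},\qquad \omega=\sqrt{\frac d\mu},\qquad q=\frac{\mu L^4}{d^2}.
\]
Then $q<1$ and
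\begin{equation}\label{par}
\eta\le(\log d)^{-C},\qquad \ve\le2(\log d)^{-C/2},\qquad q\le\omega q=L^4\eta\gamma,\qquad 1/q\le d\omega^2\le d^2.
\end{equation}

For $W,X,X'\subseteq V$, let $\pi_W(X,X')$ be $d^{-2}$ times the number of paths $xwx'$ with $x\in X$, $w\in W$, $x'\in X'$ and $x\ne x'$. Thus $\pi_W(v,V)\le1$ and $\pi_W(v,x)\le\mu/d^2$ for all vertices $v,x$. Put $\sigma(X)=\pi_V(X,V\sm X)$. Expanding the indicator of $X$ in eigenvectors gives
\begin{equation}\label{exp}
\sigma(X)=|X|-\frac1{d^2}\sum_{w\in V}d_X(w)^2\ge\Big(1-\frac{\lambda^2}{d^2}\Big)\frac{|X|(n-|X|)}{n}\ge\frac\gamma2\min\{|X|,n-|X|\}.
\end{equation}

We use Chernoff's bounds and Azuma's inequality~\cite{AS,McD}. The latter says that a martingale with increments bounded by $c_j$ deviates from its mean by more than $(2x\sum c_j^2)^{1/2}$ with probability at most $2e^{-x}$. It also applies to a function of independent variables that changes by at most $c_j$ when the $j$th variable changes. We need Ore's criterion for factors of bipartite graphs as well.

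\begin{LEM}[Ore; see~\cite{LP}]\label{ore}
Let $k$ be an integer-valued function on the vertices of a bipartite graph with parts $A$ and $B$, with $k(A)=k(B)$. There is a spanning subgraph with degree function $k$ if and only if $k(X)-k(Y)\le e(X,B\sm Y)$ for all $X\subseteq A$ and $Y\subseteq B$.
\end{LEM}

Call a nonempty set $F\subseteq V$ {\it linked\/} if it is connected in the graph that joins vertices at distance at most $10$ in $G$.

\begin{LEM}\label{lll}
Consider independent random variables, each attached to at most $d^3$ vertices, with at most $d+1$ variables attached to any vertex. For each linked set $F$, let $\mathcal E_F$ be an event of probability at most $e^{-L|F|/2}$ that is determined by the variables attached to vertices within distance $5$ of $F$. Then some outcome avoids all the events $\mathcal E_F$.
\end{LEM}
\begin{proof}
A vertex lies in at most $d^{12j}$ linked sets of size $j$. If $\mathcal E_{F'}$ shares a variable with $\mathcal E_F$, then $F'$ meets a set of at most $d^{20}|F|$ vertices determined by $F$. Put $x_F=e^{-L|F|/4}$. The product of $1-x_{F'}$ over all such $F'$ is at least
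\[
\exp\Big(-2d^{20}|F|\sum_{j\ge1}d^{12j}e^{-Lj/4}\Big)\ge e^{-|F|}.
\]
Since $e^{-L|F|/2}\le x_Fe^{-|F|}$, the general Local Lemma~\cite{AS} applies.
\end{proof}

For $W,F\subseteq V$ and $\theta\ge1/(16m^2)$, define
\[
K_{W,\theta}(F)=\{v\in V:\pi_W(v,F)\ge q\theta\}.
\]
Since $\sum_v\pi_W(v,F)\le|F|$, we have
\begin{equation}\label{size}
|K_{W,\theta}(F)|\lesssim|F|/q.
\end{equation}

\begin{LEM}\label{sample}
Let $W,X\subseteq V$ and $\theta\ge1/(16m^2)$. There is $F\subseteq X$ with $|F|\le3q|X|$ such that all but at most $3q|X|$ vertices $v$ satisfy both implications
\[
\pi_W(v,X)\ge2\theta\ \Rightarrow\ v\in K_{W,\theta}(F),\qquad
\pi_W(v,X)\le\theta/2\ \Rightarrow\ v\notin K_{W,\theta}(F).
\]
\end{LEM}
\begin{proof}
Put each vertex of $X$ into $F$ independently with probability $q$. Then $\pi_W(v,F)$ is a sum of independent terms in $[0,\mu/d^2]$ with mean $q\pi_W(v,X)$. By Chernoff's bounds, $v$ violates an implication with probability at most $\exp(-q\theta d^2/(6\mu))=e^{-\Omega(L^2)}$. A violation requires $\pi_W(v,X)>0$, which holds for at most $d^2|X|$ vertices. So the expected number of violations is at most $q|X|$. Apply Markov's inequality to this number and to $|F|$.
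\end{proof}

We abbreviate
\[
K(F)=K_{V,1/(8m)}(F),\qquad \sigma_F=\sigma(K(F)),\qquad K^*(F)=\{u:d_{K(F)}(u)\ge d/2\},
\]
and put $\rho_F(u)=\min\{d_{K(F)}(u),\,d-d_{K(F)}(u)\}$. Then
\begin{equation}\label{rho}
\rho_F(V)\le2d\sigma_F,\qquad |K^*(F)|\le2|K(F)|,\qquad \sigma(K^*(F))\le2\sigma_F.
\end{equation}
The first inequality follows from $d^2\sigma_F=\sum_u\rho_F(u)(d-\rho_F(u))$, and the second from counting edges. For the third, note that $\rho_F(V)$ counts the ordered adjacent pairs $(v,u)$ for which exactly one of $v\in K(F)$ and $u\in K^*(F)$ holds. Every path $uvu'$ from $K^*(F)$ to its complement contains such a pair, and each pair lies in at most $d$ of these paths.

Let $F_1,\dots,F_k$ be the maximal linked subsets of a set $F$. Then $K_{W,\theta}(F)$ is the union of the sets $K_{W,\theta}(F_j)$, and these are pairwise at distance more than $2$. The same holds for $K^*$. Consequently $\sigma_F=\sum_j\sigma_{F_j}$, and the other path counts below add up in the same way. We refer to this as {\it additivity\/}.

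\begin{LEM}\label{order}
There is a linear order on $V$ in which, for every $F\subseteq V$, each of $K(F)$ and $K^*(F)$ is a union of $\lesssim\sigma_F+|F|$ intervals.
\end{LEM}
\begin{proof}
We first show that $\sigma(Q)\ge1/4$ whenever $\emptyset\ne Q\ne V$. We may assume $|Q|\le n/2$. If $|Q|\le d^2/(2\mu)$, then any vertex of $Q$ starts at least $d(d-1)-\mu|Q|\ge d^2/4$ paths of length two that end outside $Q$. Otherwise~\eqref{exp} gives $\sigma(Q)\ge\gamma d^2/(4\mu)$, and $\gamma\ge\mu/d^2$ by~\eqref{par}.

We build an auxiliary graph $R$ on $V$ in $\lceil3\log_2d\rceil$ rounds, starting with no edges. In one round, each component $Q\ne V$ of $R$ with fewer than $d^3$ vertices independently chooses a uniformly random path of length two in $G$ that starts in $Q$ and ends outside $Q$. The ends of this path are joined in $R$.

Let $F$ be linked and let $Z\in\{K(F),K^*(F)\}$. A component chooses a given path with probability at most $4/d^2$. So the number of chosen paths with exactly one end in $Z$ is a sum of independent indicators with mean at most $8\sigma(Z)\le16\sigma_F$. It exceeds $96\sigma_F+2L|F|$ with probability at most $2^{-2L|F|}$. By Lemma~\ref{lll}, each round can be carried out so that this happens for no $F$ and $Z$. Thus in the end $\lesssim\sigma_F+|F|$ edges of $R$ leave $Z$.

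After $j$ rounds, each component other than $V$ has at least $\min\{2^j,d^3\}$ vertices. So at most $1+|Z|/d^3\lesssim|F|$ final components lie inside $Z$, by~\eqref{par}, \eqref{size} and~\eqref{rho}. List the components one after another, each in depth-first order along a spanning tree. The depth-first walk uses every tree edge twice. Hence a component in which $j\ge1$ edges leave $Z$ contributes at most $2j+1$ intervals to $Z$. This proves the lemma for linked $F$, and additivity gives the general case.
\end{proof}

Fix this order. For $z:V\to\mathbb R$, let $\|z\|$ be the least $N\ge0$ such that, for all $v\in V$ and $F\subseteq V$,
\[
|z(v)|\le N\sqrt d\qquad\text{and}\qquad |z(K(F))|\le Nd\big(\sqrt{\sigma_F|F|}+\omega|F|\big).
\]
This is a norm. We write $z|_A$ for the function that equals $z$ on $A$ and is zero elsewhere.

Cut the order into {\it full blocks\/} of $2m$ consecutive vertices. Fewer than $2m$ vertices remain, and we split them into {\it short blocks\/} of size two. Each vertex $v$ receives a {\it label\/}
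\[
\ell(v)=(c(v),x_1(v),\dots,x_L(v))\in\Lambda=\ZZ_m\times\ZZ_2^L .
\]
The blocks are labeled independently as follows, where $\one=(1,\dots,1)\in\ZZ_2^L$.
\begin{itemize}
\item A full block is split uniformly at random into pairs indexed by $\ZZ_m$. The pair with index $c$ gets the labels $(c,x)$ and $(c,x+\one)$, where $x\in\ZZ_2^L$ is uniform and chosen independently for each pair.
\item A short block gets the labels $(c,x)$ and $(c+2,x+\one)$, where $(c,x)\in\Lambda$ is uniform.
\end{itemize}
Each individual label is uniform on $\Lambda$. For $i\in[1,L]=\{1,\dots,L\}$, let $\PP_i$ be the partition of $V$ according to the value of $(c,x_i)$. Let $\PP_{L+1}$ be the partition according to the value of $c$. Their parts are called {\it classes\/}. The {\it density\/} of a class is $1/(2m)$ in the first case and $1/m$ in the second. On a full block, each $\PP_i$ is a uniformly random partition into indexed parts of equal size.

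Each edge $e$ also receives an independent random variable $\xi_e$. Consider a random function $z(v)=\sum_{u\in N(v)}f_{vu}$, where $f_{vu}\in[-1,1]$ is determined by $\ell(v)$, $\ell(u)$ and $\xi_{uv}$. We call $z$ {\it admissible\/} if there is $\varphi:\Lambda^2\to[-1,1]$ with the following properties, in which $\EE_a$ and $\EE_b$ denote averages over $\Lambda$.
\begin{enumerate}[({A}1)]
\item If $u$ and $v$ lie in the same full block, then $\EE f_{vu}=0$.
\item If they lie in different blocks, then the mean of $f_{vu}$ given the labels is $\varphi(\ell(v),\ell(u))$.
\item $\EE_b\,\varphi(a,b)=0$ for every $a$, and for some $i$ the function $g(b)=\EE_a\,\varphi(a,b)$ depends only on the coordinates $c$ and $x_i$ of $b$.
\end{enumerate}
By (A3), $g$ has mean zero, and its sum over the labels of a full block is always zero.

\begin{LEM}\label{label}
Given at most $L^3$ admissible functions, there is an outcome with the following properties. Here $A,B$ range over distinct classes of the same partition, $p$ is their density, and $F$ ranges over all subsets of $V$.
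\begin{enumerate}[(a)]
\item Adjacent vertices differ in at least one coordinate $x_i$.
\item $0.9pd\le d_A(v)\le1.1pd$ for every $v\in V$, and hence $0.9pn\le|A|\le1.1pn$.
\item If $K'=K_{A,p^2/4}(F)\sm A$, then $\pi_A(K',V\sm(A\cup K'))\lesssim\pi_A(K'\cap B,B\sm K')+|F|$.
\item $\sigma_F\lesssim\pi_{V\sm A}(K(F)\cap A,A\sm K(F))+|F|$.
\item $\|z\|\lesssim1$ for each of the given functions $z$.
\end{enumerate}
\end{LEM}
\begin{proof}
We apply Lemma~\ref{lll}, with one variable for each block and one for each edge. By additivity, and by the Cauchy--Schwarz inequality in the case of (e), it suffices to consider linked sets $F$.

{\bf Conditions at a vertex.} For a given function $z$, put $h(a,b)=\varphi(a,b)-g(b)$. Then $|h|\le2$, and $h$ has mean zero in each argument when the other is fixed. Let $N^-(v)$ be the set of neighbors of $v$ in earlier blocks. At $v$ we require (a), (b), $|z(v)|\le L^2\sqrt d$, and
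\begin{equation}\label{prefix}
\Big|\sum_{u\in N^-(v)}h(a,\ell(u))\Big|\le L^2\sqrt d,\qquad
\Big|\sum_{u\in N^-(v)}h(\ell(u),a)\Big|\le L^2\sqrt d\qquad\text{for all }a\in\Lambda.
\end{equation}
Condition (a) fails at $v$ with probability at most $d2^{-L}$. For the other conditions, group the terms by blocks. In the case of $z(v)$, first condition on the block of $v$, which contributes at most $2m$. Azuma's inequality applies with $\sum c_j^2=O(md)$, so each inequality fails with probability $e^{-\Omega(L^3)}$. There are only $e^{O(L)}$ inequalities at $v$.

{\bf Condition (c).} Condition on the set $A$. This fixes $K'$, and the blocks remain independent. Let $T=\pi_A(K',V\sm(A\cup K'))$, and give each path counted by $T$ the weight $d^{-2}$. The paths with both ends in one block have total weight at most $2m\mu|K'|/d^2\lesssim|F|$, by~\eqref{size}. Those meeting a short block have total weight $O(m)$. Every other path has both ends in $B$ with probability at least $p^2$.

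Changing one block changes $T'=\pi_A(K'\cap B,B\sm K')$ by at most the weight of the counted paths that meet this block. Each such weight is $O(m)$, and their sum is at most $3T$. So with probability at least $1-2e^{-L|F|}$ we have
\[
p^2T-T'\lesssim|F|+\sqrt{T|F|}.
\]
Since $1/p\lesssim1$, this implies $T\lesssim T'+|F|$.

{\bf Condition (d).} Repeat this argument, without conditioning, for the paths counted by $T=\sigma_F$. Suppose that such a path avoids the short blocks and has its ends in different blocks. With probability at least $p^2/2$, both ends lie in $A$ and the middle vertex does not. The remaining estimates are unchanged.

{\bf Condition (e).} Write $K=K(F)$, $K^*=K^*(F)$ and $\rho=\rho_F$. Then $z(K)=S_0+S_1+S_2+S_3$, where
\[
\begin{aligned}
S_0&=\sum\nolimits'\big(f_{vu}-g(\ell(u))\big),&\qquad S_1&=\sum\nolimits''\big(f_{vu}-\varphi(\ell(v),\ell(u))\big),\\
S_2&=\sum_{u\in V}d_K(u)g(\ell(u)),& S_3&=\sum\nolimits''h(\ell(v),\ell(u)).
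\end{aligned}
\]
Here $\sum'$ runs over $v\in K$ and $u\in N(v)$ in the same block, and $\sum''$ runs over such pairs in different blocks. We estimate $\sum c_j^2$ for each of the four sums.

In $S_0$, the short blocks contribute $O(m)$. At most $|K|$ full blocks contribute, and their terms are independent, of mean zero and of size $O(m^2)$. So $\sum c_j^2\lesssim|K|$.

Given the labels, $S_1$ is a sum of independent bounded terms of mean zero, one for each of at most $d|K|$ edges. So $\sum c_j^2\lesssim d|K|$.

In $S_2$, the blocks contribute independent terms of mean zero. Suppose that a full block $Q$ lies inside $K^*$ or outside $K^*$. Since $g$ sums to zero on $Q$, its term is at most $\rho(Q)\le md$ in absolute value. By Lemma~\ref{order} there are $\lesssim\sigma_F+|F|$ other blocks, and each contributes at most $2md$. By~\eqref{rho}, $\sum c_j^2\lesssim d^2(\sigma_F+|F|)$.

For $S_3$, reveal the blocks in order. The block $Q$ contributes
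\[
\sum_{v\in Q\cap K}\ \sum_{u\in N^-(v)}h(\ell(v),\ell(u))+\sum_{u\in Q}\ \sum_{v\in N^-(u)\cap K}h(\ell(v),\ell(u)),
\]
which has mean zero given the earlier blocks. If $u\in K^*$, then $N^-(u)\cap K$ omits at most $\rho(u)$ vertices of $N^-(u)$. If $u\notin K^*$, it has at most $\rho(u)$ vertices. So if~\eqref{prefix} holds on $Q\cap(K\cup K^*)$, the contribution is at most
\[
L^2\sqrt d\,\big(|Q\cap K|+|Q\cap K^*|\big)+2\rho(Q)
\]
in absolute value. Otherwise replace the contribution by zero. The earlier blocks decide which case occurs, so the modified sum is a martingale. By~\eqref{rho} it has $\sum c_j^2\lesssim d|K|+d^2\sigma_F$. It equals $S_3$ when~\eqref{prefix} holds at all vertices.

By~\eqref{par} and~\eqref{size}, $d|K|\lesssim d^2\omega^2|F|$. Hence, with probability at least $1-8e^{-L|F|}$, each of $S_0,S_1,S_2$ and the modified $S_3$ has absolute value
\[
\lesssim\sqrt{(d^2\sigma_F+d^2\omega^2|F|)\,|F|}\le d\big(\sqrt{\sigma_F|F|}+\omega|F|\big).
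\]

Let $\mathcal E_F$ be the union of the failure events for $F$. When $F=\{v\}$, include the failure of a condition at $v$. This event has probability at most $e^{-L|F|/2}$, and it is determined by variables attached to vertices within distance $4$ of $F$. Lemma~\ref{lll} completes the proof.
\end{proof}

For the rest of this section, fix an outcome with properties (a)--(d).

\begin{LEM}\label{cut}
Let $A,B$ be distinct classes of the same partition. Let $X\subseteq A$ and $Y\subseteq B$, where $|X|\le|A|/2$, and put
\[
b=\big(e(X,B\sm Y)+e(A\sm X,Y)\big)/d.
\]
Then $\gamma|X|\lesssim b$, and $|z(X)|\lesssim\ve\|z\|db$ for every function $z$ that vanishes outside $A$.
\end{LEM}
\begin{proof}
Let $p$ be the density of $A$ and $B$, and put $s=b+q|X|$. By Lemma~\ref{label}(b), $0.9p|Y|\le|X|+b$, so $q|Y|\lesssim s$. We first extend $Y$ to a subset of $V\sm A$, and then approximate $X$ by a set $K(F)$.

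Every path from $Y$ through $A$ to $B\sm Y$ contains one of the $db$ edges counted by $b$. So $\pi_A(Y,B\sm Y)\le b$. Hence all but $\lesssim b$ vertices $v\in B$ have $\pi_A$-weight at most $p^2/8$ toward the part of $\{Y,B\sm Y\}$ not containing $v$. Also $\pi_A(v,B)\ge3p^2/4$ by (b). Thus these vertices satisfy $\pi_A(v,Y)\ge p^2/2$ if $v\in Y$, and $\pi_A(v,Y)\le p^2/8$ otherwise. Lemma~\ref{sample} gives $F'\subseteq Y$ with $|F'|\lesssim s$ such that $K'=K_{A,p^2/4}(F')\sm A$ satisfies
\begin{equation}\label{first}
|Y\triangle(K'\cap B)|\lesssim s.
\end{equation}
Moving one vertex between the parts of $B$ changes the weight between them by at most $1$. So $\pi_A(K'\cap B,B\sm K')\lesssim s$. Put $K''=V\sm(A\cup K')$. Then (c) gives
\begin{equation}\label{second}
\sum_{w\in A}d_{K'}(w)\,d_{K''}(w)\lesssim d^2s.
\end{equation}

We claim that $e(X,K'')+e(A\sm X,K')\lesssim ds$. By~\eqref{second}, the vertices $w\in X$ with $d_{K'}(w)\ge pd/2$ send $\lesssim ds$ edges to $K''$. Every other vertex of $X$ has at least $0.4pd$ neighbors in $B\sm K'$. Since $e(X,B\sm K')\lesssim ds$ by~\eqref{first}, there are $\lesssim s$ such vertices, each of degree $d$. This bounds $e(X,K'')$. The same argument, with $A\sm X$ in place of $X$ and with $K'$ and $K''$ exchanged, bounds $e(A\sm X,K')$. Every path from $X$ through $V\sm A$ to $A\sm X$ uses one of these edges, so
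\begin{equation}\label{third}
\pi_{V\sm A}(X,A\sm X)\lesssim s.
\end{equation}

Put $\theta=1/(8m)$, so that $p\in\{4\theta,8\theta\}$. By (b), every $v\in A$ has $\pi_{V\sm A}(v,A)\ge0.8p\ge3\theta$ and $\pi_A(v,A)\le2p^2\le\theta/4$. By~\eqref{third}, all but $\lesssim s$ vertices $v\in A$ have $\pi_{V\sm A}$-weight at most $\theta/4$ toward the part of $\{X,A\sm X\}$ not containing $v$. These vertices satisfy $\pi_V(v,X)\ge2\theta$ if $v\in X$, and $\pi_V(v,X)\le\theta/2$ otherwise. Lemma~\ref{sample} gives $F\subseteq X$ with $|F|\le3q|X|$ such that $Z=X\triangle(K(F)\cap A)$ has size $\lesssim s$. By~\eqref{third} and (d), we get $\sigma_F\lesssim s$.

Since $|X|\le|A\sm X|$, both $K(F)$ and its complement have at least $|X|-|Z|$ vertices. By~\eqref{exp} and~\eqref{par},
\[
\gamma|X|\le2\sigma_F+|Z|\lesssim s\le b+L^4\eta\gamma|X|.
\]
As $C$ is large, the last term can be absorbed into the left side, and $\gamma|X|\lesssim b$. It follows that $s\lesssim b$ and $|F|\le\omega|F|\le3\omega q|X|\lesssim\eta b$. Finally, if $z$ vanishes outside $A$, then
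\[
|z(X)|\le|z(K(F))|+|Z|\sqrt d\,\|z\|\lesssim\|z\|\,db\,\big(\sqrt\eta+\eta+d^{-1/2}\big).\qedhere
\]
\end{proof}

\begin{LEM}\label{spread}
Every function $z$ satisfies $|z(V)|\lesssim\|z\|\eta\gamma dn$. Conversely, for every class $B$ and integer $M$ there is an integer-valued function $y$, vanishing outside $B$, such that
\[
y(B)=M\qquad\text{and}\qquad\|y\|\lesssim1+\frac{|M|}{\eta\gamma dn}.
\]
\end{LEM}
\begin{proof}
Lemma~\ref{sample} with $X=W=V$ gives $F$ with $|F|\le3qn$ and $|V\sm K(F)|\le3qn$. Then $\sigma_F\le3qn$, and so $|z(V)|\le9\|z\|d\omega qn$. Now use~\eqref{par}.

For the converse, list $B$ in the fixed order, and give its $j$th vertex the value
\[
\lfloor jM/|B|\rfloor-\lfloor(j-1)M/|B|\rfloor.
\]
Put $N=|M|/(\eta\gamma dn)$. Then $|M|/|B|\lesssim N\eta\gamma d$, and $\eta\gamma d=1/\omega\le1$. So $|y(v)|\lesssim1+N$ for all $v$. For every interval $I$, the sum $y(I)$ is within $1$ of $M|I\cap B|/|B|$. By Lemma~\ref{order}, \eqref{size} and~\eqref{par},
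\[
|y(K(F))|\lesssim N\eta\gamma d|F|/q+\sigma_F+|F|\le Nd\omega|F|+\sigma_F+|F|.
\]
Lastly, $\sigma_F\le|K(F)|\lesssim d^2|F|$, and therefore $\sigma_F\lesssim d\sqrt{\sigma_F|F|}$.
\end{proof}

\begin{LEM}\label{factor}
There is an absolute constant $a$, independent of $C$, with the following property. Let $A,B$ be distinct classes of the same partition, and give each edge $e$ of $G[A,B]$ a weight $w_e\in[1/3,2/3]$. Let $k$ be an integer-valued function on $A\cup B$ with $k(A)=k(B)$, and put $z(v)=k(v)-\sum_{e\ni v}w_e$. If
\[
\ve\max\{\|z|_A\|,\|z|_B\|\}\le(\log d)^{-a},
\]
then $G[A,B]$ has a spanning subgraph with degree function $k$.
\end{LEM}
\begin{proof}
Let $N$ denote the maximum in the statement, and note that $z(A)=z(B)$. Take $X\subseteq A$ and $Y\subseteq B$, and define $b$ as in Lemma~\ref{cut}. The weights of the edges between $X$ and $Y$ cancel in $k(X)-k(Y)$, so
\[
k(X)-k(Y)-e(X,B\sm Y)\le z(X)-z(Y)-db/3.
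\]
By Lemma~\ref{ore}, it suffices to prove $|z(X)-z(Y)|\lesssim\ve Ndb$.

The value of $b$ is unchanged if we exchange the roles of the two classes, or if we complement both $X$ and $Y$. If $|X|\le|A|/2$ and $|Y|\le|B|/2$, apply Lemma~\ref{cut} to each of $X$ and $Y$. If both inequalities fail, apply it to the complements and use $z(A)=z(B)$.

By symmetry, the remaining case is $|X|\le|A|/2$ and $|Y|>|B|/2$. Here $\gamma n\lesssim b$. Indeed, if $|X|\ge|A|/4$, this follows from Lemma~\ref{cut}. Otherwise Lemma~\ref{label}(b) gives
\[
db\ge0.9pd|Y|-1.1pd|X|\ge0.1p^2dn,
\]
where $p$ is the density of the classes. Now Lemma~\ref{spread} gives $|z(B)|\lesssim N\eta db$. Applying Lemma~\ref{cut} to $X$ and to $B\sm Y$ finishes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{main0}}

\begin{proof}[Proof of Theorem~\ref{main}]
We partition $E$ into $L+2$ regular bipartite spanning subgraphs. K\H{o}nig's theorem then shows that $G$ is of class 1.

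Take the random labeling of Section 2, and let $U_j=\{v:c(v)\equiv j\pmod4\}$. Define $L+2$ bipartitions of $V$:
\[
\begin{array}{ll}
\{v:x_i(v)=0\}\ \text{ and }\ \{v:x_i(v)=1\}, & \text{with index } i\in[1,L];\\
U_0\cup U_1\ \text{ and }\ U_2\cup U_3, & \text{with index } L+1;\\
U_1\cup U_2\ \text{ and }\ U_3\cup U_0, & \text{with index } L+2.
\end{array}
\]
Each of them splits every block equally. Moreover, $|U_0|=|U_2|$ and $|U_1|=|U_3|$.

For an edge $e=uv$, let $\delta=c(u)-c(v)$ and $D=\{i:x_i(u)\ne x_i(v)\}$. If $\delta$ is odd, then $e$ crosses exactly one of the last two bipartitions. If $\delta\equiv2\pmod4$, it crosses both. In either case, the {\it default index\/} of $e$ is the smaller index among those of the last two bipartitions that it crosses. The sets
\[
\Delta_i=\{\pm(2i+1),\pm(4i+2)\}\subseteq\ZZ_m,\qquad i\in[1,L],
\]
have four elements each, are pairwise disjoint, and avoid $\pm2$. Using the variable $\xi_e$ and two parameters $\alpha_e,\beta_e$ fixed below, we give $e$ an index as follows.
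\begin{enumerate}[({R}1)]
\item If $\delta\equiv0\pmod4$, choose the index uniformly from $D$, or from $[1,L]$ if $D=\emptyset$.
\item If $\delta\in\Delta_i$ and $i\in D$, choose $i$ with probability $\alpha_e$, and the default index otherwise.
\item If $\delta\equiv2\pmod4$ and $\delta$ lies in no $\Delta_i$, choose $L+1$ with probability $\beta_e$, and $L+2$ otherwise.
\item In every other case, choose the default index.
\end{enumerate}

\begin{CLA}\label{means}
There are integers $r_1,\dots,r_{L+2}$ with sum $d$, and parameters $\alpha_e,\beta_e\in[1/3,2/3]$, such that every edge $uv$ that is not a short block receives index $i$ with probability $r_i/d$, conditionally on any value of $\ell(v)$.
\end{CLA}
\pf Condition on $\ell(v)$. Each nonzero value of $\delta$ has the same probability $\tau$. Here $\tau=1/m$ if $u$ and $v$ lie in different blocks, and $\tau=2/(2m-1)$ if they lie in one full block. The set $D$ is uniform given $\delta\ne0$, and its distribution is symmetric in the $L$ coordinates given $\delta=0$. For odd $\delta$, exactly one of $\delta$ and $-\delta$ has default index $L+1$. So the probabilities of an index $i\le L$ and of the index $L+1$ are, respectively,
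\[
\frac{1-3m\tau/4}{L}+2\tau\alpha_e\qquad\text{and}\qquad
\tau\Big(\frac m4+2L-\frac{3L\alpha_e}{2}+\Big(\frac m4-2L\Big)\beta_e\Big).
\]
Obtain $r_1=\dots=r_L$ and $r_{L+1}$ by rounding $d$ times these values at $\tau=1/m$ and $\alpha_e=\beta_e=1/2$. Let $r_{L+2}$ make the sum equal to $d$. For either value of $\tau$, the first expression equals $r_1/d$ for some $\alpha_e=1/2+O(1/L)$. Since $m/4-2L\ge m/8$, the second then equals $r_{L+1}/d$ for some $\beta_e=1/2+O(1/L)$. If $e$ is a short block, take $\alpha_e=\beta_e=1/2$.
\qqed

Let $G_i$ be the spanning subgraph formed by the edges of index $i$. Define the {\it charge functions\/}
\[
z_i(v)=d_{G_i}(v)-r_i .
\]

Next we specify where charge may move. For $i\le L$, let $J_i$ be the graph on $\PP_i$ in which two classes are adjacent if their values of $x_i$ differ and their values of $c$ differ by an element of $\Delta_i$. This graph is connected, because $2i+1$ generates $\ZZ_m$, and the three steps $2i+1$, $2i+1$, $-(4i+2)$ change $x_i$ without changing $c$. Let $J_{L+1}$ be the graph on $\PP_{L+1}$ in which two classes are adjacent if their values of $c$ differ by $\pm2$. It has two components, which cover $U_0\cup U_2$ and $U_1\cup U_3$.

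Let $AB$ be an edge of $J_i$. There is an index $i'>i$ in $\{L+1,L+2\}$ such that every edge $e$ of $G[A,B]$ has index $i$ or $i'$ and crosses both of these bipartitions. Given the labels, $e$ has index $i$ with probability $w_e$, where $w_e=\alpha_e$ if $i\le L$ and $w_e=\beta_e$ if $i=L+1$. The graphs $G[A,B]$, taken over all edges of all $J_i$, are pairwise edge-disjoint. Define $z_{AB}$ to be zero outside $A$, and
\[
z_{AB}(v)=\sum_{u\in N(v)\cap B}\big(1_{uv\in G_i}-w_{uv}\big)\qquad\text{for }v\in A.
\]

\begin{CLA}\label{initial}
There is an outcome satisfying Lemma~\ref{label}(a)--(d) in which $\|z_i|_A\|\lesssim1$ and $\|z_{AB}\|\lesssim1$ for all $i\le L+1$, all $A\in\PP_i$, and all neighbors $B$ of $A$ in $J_i$.
\end{CLA}
\pf There are $O(L^2)$ functions, and we check that they are admissible. For $z_{AB}$, every term has mean zero given the labels, so we take $\varphi=0$. For $z_i|_A$, take $f_{vu}=1_{v\in A}(1_{uv\in G_i}-r_i/d)$. The parameters $\alpha_e,\beta_e$ are the same on all edges between different blocks, so (A2) defines $\varphi$. Claim~\ref{means} gives (A1) and $\EE_b\,\varphi(a,b)=0$. For $j\ne i$, the function $\varphi(a,b)$ depends on the coordinates $x_j$ of $a$ and $b$ only through their difference. Averaging over $a$ removes this dependence, which gives (A3). Now apply Lemma~\ref{label}.
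\qqed

Fix this outcome. By Lemma~\ref{label}(a), the set $D$ is never empty. So every edge of $G_i$ crosses the $i$th bipartition.

Let $AB$ be an edge of $J_i$, and let $y$ be an integer-valued function on $A\cup B$. A {\it transfer of $y$\/} redistributes the edges of $G[A,B]$ between $G_i$ and $G_{i'}$ so that $z_i$ increases by $y$ and $z_{i'}$ decreases by $y$. Transfers keep each $G_j$ bipartite with respect to its bipartition. Suppose that $G[A,B]$ has not been altered before. Apply Lemma~\ref{factor}, with $k$ equal to $y$ plus the degree function of $G_i\cap G[A,B]$. It shows that the transfer is possible if
\begin{equation}\label{possible}
y(A)=y(B)\qquad\text{and}\qquad\ve\max\big\{\|z_{AB}+y|_A\|,\ \|z_{BA}+y|_B\|\big\}\le(\log d)^{-a}.
\end{equation}

We proceed in rounds $i=1,\dots,L+1$. In round $i$, we choose a spanning tree $T$ of each component of $J_i$ and apply the following {\bf Discharging Rule} to it.
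\begin{enumerate}
\item[] {\bf Step 1}: While $T$ has at least three nodes, choose a leaf $A$ with neighbor $B$. Let $y=-z_i$ on $A$. On $B$, let $y$ be the evenly spread function from Lemma~\ref{spread} with $y(B)=y(A)$. Transfer $y$, and delete $A$ from $T$.
\item[] {\bf Step 2}: When only two nodes $A,B$ remain, let $y=-z_i$ on $A\cup B$, and transfer $y$.
\end{enumerate}
Each graph $G[A,B]$ is used at most once. The next two claims verify~\eqref{possible} for each transfer, assuming that all earlier transfers have been made.

\begin{CLA}\label{balance}
In Step 2 we have $z_i(A)=z_i(B)$.
\end{CLA}
\pf Consider the vertices covered by the relevant component of $J_i$. Take the sum of $z_i$ over those on one side of the $i$th bipartition, minus the sum over those on the other side. Step 1 does not change this difference, and it leaves zero charge on the deleted classes. So it suffices to show that the difference is zero at the start of round $i$. For $i\le L$, this holds because $G_i$ is bipartite with sides of equal size.

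At the start of round $L+1$, the graphs $G_1,\dots,G_L$ are regular. Hence $H=G_{L+1}\cup G_{L+2}$ is regular, and it has no edge inside any $U_j$. Let $e_{jk}$ count its edges between $U_j$ and $U_k$. From $|U_0|=|U_2|$ and $|U_1|=|U_3|$ we get
\[
e_{01}+e_{03}=e_{12}+e_{23}\qquad\text{and}\qquad e_{01}+e_{12}=e_{03}+e_{23}.
\]
Thus $e_{03}=e_{12}$. All edges counted by $e_{03}$ and $e_{12}$ lie in $G_{L+1}$, and none of those counted by $e_{01}$ and $e_{23}$ do. Therefore
\[
z_{L+1}(U_0)-z_{L+1}(U_2)=e_{03}-e_{12}=0,\qquad z_{L+1}(U_1)-z_{L+1}(U_3)=e_{12}-e_{03}=0.
\]
\qqed

\begin{CLA}\label{norms}
Every function $y$ in the Discharging Rule satisfies $\|y|_A\|\lesssim1$ and $\|y|_B\|\lesssim1$.
\end{CLA}
\pf Suppose that at the start of round $i$ we have $\|z_i|_A\|\le N$ for all $A\in\PP_i$, where $N\ge1$. By Lemma~\ref{spread}, the starting total of each class is $\lesssim N\eta\gamma dn$ in absolute value. When a class is deleted in Step 1, its total is a signed sum of the starting totals of at most $2m$ distinct classes. By Lemma~\ref{spread} again, every evenly spread function used in this round has norm $\lesssim N$. A class receives at most $2m$ of these functions. So all functions $y|_A$ and $y|_B$ in this round have norm $\lesssim N$.

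For $i\le L$, the earlier rounds do not change $z_i$, so $N\lesssim1$ by Claim~\ref{initial}. These $L$ rounds change $z_{L+1}$ by $O(Lm)$ functions of norm $\lesssim1$. Each of them is supported on a class of some $\PP_i$, and hence inside a single class of $\PP_{L+1}$. So $N\lesssim1$ in round $L+1$ as well.
\qqed

The exponents in Claims~\ref{initial} and~\ref{norms} do not depend on $C$, while $\ve\le2(\log d)^{-C/2}$. So for large $C$, every transfer satisfies~\eqref{possible}. After the last round, $z_1,\dots,z_{L+1}$ vanish. Since $\sum_iz_i=0$, so does $z_{L+2}$. Hence every $G_i$ is regular and bipartite, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main0}]
Case (i) follows from Theorem~\ref{main}, since $\mu\le d$. For the other cases we use standard facts about eigenvalues~\cite{BH}, and enlarge $d_0$ if necessary.

The graph $K(N,k)$ has degree $d=\binom{N-k}{k}$ and $\lambda=\binom{N-k-1}{k-1}=dk/(N-k)$. If $N=2k+1$, then $d-\lambda=1$. Also $\mu=1$, because at most one $k$-set is disjoint from two given distinct $k$-sets. So Theorem~\ref{main} applies for large $d$. If $N\ge2k+2$, then $d\ge\binom{k+2}{2}\ge(k+2)^2/4$. Hence $d-\lambda\ge2d/(k+2)\ge\sqrt d$, and (i) applies.

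Now let $G$ be a connected strongly regular graph with parameters $(n,d,a,c)$. If $G$ is bipartite, use K\H{o}nig's theorem. If $G$ is complete or a conference graph, then $\lambda=O(\sqrt d)$ and (i) applies. Otherwise its nontrivial eigenvalues are integers $r\ge0$ and $-s\le-2$ with
\[
rs=d-c\qquad\text{and}\qquad s-r=c-a.
\]
In particular $r\le d/2$. If $r=0$, then $G$ is complete multipartite with at least three parts, and $s\le d/2$. If $r=1$, then $s=d-c$ and $s\le c+1$, so $s\le(d+1)/2$. If $r\ge2$, then $s\le d/2$. In all cases $\lambda\le(d+1)/2$, and (i) applies.
\end{proof}

\end{document}
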